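\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\let\phi\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Unitary equivalence and commutants in the class $C_0$]{An elementary proof of unitary equivalence for contractions of class $C_0$ with completely isometric commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A45, 47L55}

\begin{abstract}
Clou\^atre proved that quasisimilar weak contractions of class $C_0$ with irreducible commutants are unitarily equivalent if a completely isometric isomorphism of the commutants carries one to the other. We give a short proof from the $H^\infty$ functional calculus and basic facts about compact operators. It uses no boundary representations, and no completely positive map is extended or dilated. With the help of the Jordan model, the argument also applies to arbitrary operators of class $C_0$.
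\end{abstract}
\maketitle

\section{Introduction}

Let us first fix the terminology, for which \cite{Ber} and \cite{NF} are general references. We write $B(\hil)$ for the bounded operators on a non-zero complex Hilbert space $\hil$, and $H^2,H^\infty$ for the Hardy spaces of the unit disc $\D$. A completely non-unitary contraction $T\in B(\hil)$ has a functional calculus $u\mapsto u(T)$, which is a contractive, weak-star continuous homomorphism on $H^\infty$ extending the polynomial calculus. Such a contraction is of \emph{class $C_0$} if $\theta(T)=0$ for some inner function $\theta$. It is then called \emph{weak} if $I-T^*T$ has finite trace.

Operators $T_1$ and $T_2$ are \emph{quasisimilar} if $XT_1=T_2X$ and $T_1Y=YT_2$ for some bounded injective operators $X,Y$ with dense ranges. A set of operators is \emph{irreducible} if its members have no common non-trivial reducing subspace. The commutant of $T$ is written $\{T\}'$, and isomorphisms of commutants are algebra isomorphisms, hence unital. Linear maps are applied to operator matrices entrywise, and are \emph{completely isometric} if they preserve the norm of every matrix.

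Our subject is the following theorem of Clou\^atre \cite[Theorems 1.3 and 2.10]{Clo}, which carries work of Arveson \cite{Arv1,Arv2} on multiplicity-free operators over to higher multiplicities.

\begin{theorem}\label{t-main}
Let $T_1\in B(\hil_1)$ and $T_2\in B(\hil_2)$ be quasisimilar operators of class $C_0$ with irreducible commutants, and suppose that $T_1$ is weak. If $\phi:\{T_1\}'\to\{T_2\}'$ is a completely isometric isomorphism with $\phi(T_1)=T_2$, then $T_1$ is unitarily equivalent to $T_2$.
\end{theorem}

The proof in \cite{Clo} shows that $T_2$ is weak by a theorem of Bercovici and Voiculescu \cite{BV}, and takes a compact operator in $\{T_2\}'$ from Moore and Nordgren \cite{MN}. Arveson's boundary theorem \cite{Arv2} and the invariance of boundary representations \cite{Arv1} then extend $\phi$ to a $*$-representation, whose multiplicity is found with determinant functions.

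That route can be shortened with known results. Sz.-Nagy \cite{Nagy} showed that every operator of class $C_0$ commutes with a non-zero compact operator. The boundary theorem has short proofs by Davidson \cite{Dav}, by Farenick \cite{Far} for matrices, and by Hasegawa and Ueda \cite{HU}. These rely on Stinespring's dilation or on the Choi--Effros product. To reach a unitary one still needs Arveson's extension theorem, a multiplicativity argument, and the spatial implementation of $*$-isomorphisms; see \cite{Ueda} for a recent account. The proof below uses none of these results.

In Section 2 we construct an injective compact operator commuting with $T_1$ from the Taylor polynomials of $\theta$. Section 3 contains the main step and the proof of Theorem \ref{t-main}. The complete isometry $\phi$ preserves the positivity of operator matrices. We observe that it continues to do so when the quadratic forms are restricted to the graph of a compact operator over its norming vectors. Iterating this observation produces the graph of the unitary.

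Section 4 is not needed for Theorem \ref{t-main}. There we use the Jordan model to remove the assumptions of weakness, quasisimilarity and irreducibility.

\begin{theorem}\label{t-general}
Let $T_1$ and $T_2$ be operators of class $C_0$. Every completely isometric isomorphism $\phi:\{T_1\}'\to\{T_2\}'$ has the form $\phi(A)=UAU^*$ with $U$ unitary.
\end{theorem}

\section{Compact operators and the functional calculus}

Non-zero compact functions of $T$ were obtained under the hypothesis of the next lemma in \cite{MN,Nor}. Kellay and Zarrabi \cite{KZ} characterized them by the condition $\|T^nv(T)\|\to0$, which is the one we arrange. Our choice of $v$ is an elementary instance of multiplying a bounded function into $H^\infty+C$, as in the much deeper theorems of Axler \cite{Axl} and Wolff \cite{Wol}.

\begin{lemma}\label{l-compact}
If $T$ is of class $C_0$ and $I-T^*T$ is compact, then $v(T)$ is compact and injective for some $v\in H^\infty$.
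\end{lemma}

\begin{proof}
Let $\theta$ be an inner function with $\theta(T)=0$, and let $s_n$ be its $n$-th Taylor polynomial. On the unit circle $z^n\overline{s_n}$ agrees with a polynomial $q_n$. The function $r_n=z^n-\theta q_n\in H^\infty$ satisfies
$$
r_n(T)=T^n,\qquad |r_n|=|\theta-s_n|\quad\text{a.e. on the circle}.
$$
We can therefore choose integers $n_j$ with $\|r_{n_j}\|_{2}\leq4^{-j}$, and then
$$
w=1+\sum_{j=1}^\infty 2^j|r_{n_j}|
$$
belongs to $L^2$. Take $f\in H^2$ with $\re f=w$ on the circle. Since $\re f\geq1$ on $\D$, the function $v=1/f$ lies in $H^\infty$ and has positive real part. Moreover $|v|\leq1/w$ a.e., so that
$$
\|T^{n_j}v(T)\|\leq\|r_{n_j}v\|_\infty\leq2^{-j}.
$$
Thus $v(T)$ is the norm limit of the operators $(I-T^{*n_j}T^{n_j})v(T)$. These are compact, because $I-T^{*n}T^n=\sum_{k=0}^{n-1}T^{*k}(I-T^*T)T^k$.

The functions $u_m=v/(v+1/m)$ belong to $vH^\infty$, are bounded by $1$ and tend to $1$ pointwise, hence weak-star. If $v(T)h=0$, then $u_m(T)h=0$ for all $m$, and so $h=0$.
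\end{proof}

\section{Unitary equivalence and positivity on subspaces}

In this section $\A_i\subset B(\hil_i)$, $i=1,2$, are linear subspaces containing the identity, and $\phi:\A_1\to\A_2$ is a unital completely isometric linear bijection. Put $\Sy_i=\A_i+\A_i^*$.

We begin with the usual passage from norms to positivity, which goes back to \cite{Arv1}. For $A\in M_n(\A_1)$ we have
$$
\|I+tA\|^2=1+2t\max\sigma(\re A)+O(t^2)\qquad(t\to0^+),
$$
and likewise for $\phi(A)$. Hence $\re A\leq0$ if and only if $\re\phi(A)\leq0$. In particular, $\re A\mapsto\re\phi(A)$ is a well-defined bijection between the self-adjoint parts of $\Sy_1$ and $\Sy_2$. Its complexification extends $\phi$ to an adjoint-preserving linear bijection $\phi:\Sy_1\to\Sy_2$. Every self-adjoint $L\in M_n(\Sy_1)$ is the real part of a matrix over $\A_1$, so
\begin{equation}\label{e-order}
L\geq0\iff\phi(L)\geq0.
\end{equation}

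We say that $L\geq0$ \emph{on} a subspace $E$ if $\langle L\xi,\xi\rangle\geq0$ for all $\xi\in E$. Non-zero closed subspaces $E\subset\hil_1^n$ and $F\subset\hil_2^n$ will be called \emph{matched} if
$$
L\geq0\text{ on }E\oplus\hil_1^k\iff\phi(L)\geq0\text{ on }F\oplus\hil_2^k
$$
for every $k\geq0$ and every self-adjoint $L\in M_{n+k}(\Sy_1)$. By \eqref{e-order}, the spaces $\hil_1$ and $\hil_2$ are matched. Further pairs will come from a version of Finsler's lemma \cite{Fin}.

\begin{lemma}\label{l-finsler}
Let $L$ and $Q$ be bounded self-adjoint operators, where $Q\geq0$ has closed range. Then $L\geq0$ on $\ker Q$ if and only if for every $\e>0$ there is $t>0$ such that $L+\e I+tQ\geq0$.
\end{lemma}

\begin{proof}
Sufficiency follows by restricting to $\ker Q$. For necessity, choose $\delta>0$ with $Q\geq\delta I$ on $(\ker Q)^\perp$. If $x\in\ker Q$ and $y\perp\ker Q$, the quadratic form of $L+\e I+tQ$ at $x+y$ is at least
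$$
\e\|x\|^2-2\|L\|\|x\|\|y\|+(t\delta-\|L\|)\|y\|^2.
$$
This is non-negative once $t\delta\geq\|L\|+\|L\|^2/\e$.
\end{proof}

The next lemma is the heart of the argument. We regard a row $R\in M_{1,n}(\Sy_1)$ as an operator from $\hil_1^n$ to $\hil_1$.

\begin{lemma}\label{l-graph}
Let $E\subset\hil_1^n$ and $F\subset\hil_2^n$ be matched, and let $R\in M_{1,n}(\Sy_1)$ be such that $R|E$ and $\phi(R)|F$ are compact. Then these restrictions have the same norm $c$, and
\begin{align*}
E_R&=\{(\xi,R\xi):\xi\in E,\ \|R\xi\|=c\|\xi\|\},\\
F_R&=\{(\eta,\phi(R)\eta):\eta\in F,\ \|\phi(R)\eta\|=c\|\eta\|\}
\end{align*}
are matched subspaces of $\hil_1^{n+1}$ and $\hil_2^{n+1}$. They are finite dimensional if $c>0$.
\end{lemma}

\begin{proof}
For $c\geq0$, the matrix
$$
Q=\begin{pmatrix}c^2I&-R^*\\-R&I\end{pmatrix}\in M_{n+1}(\Sy_1)
$$
has the quadratic form
$$
\langle Q(\xi,h),(\xi,h)\rangle=c^2\|\xi\|^2-\|R\xi\|^2+\|h-R\xi\|^2.
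$$
Thus $Q\geq0$ on $E\oplus\hil_1$ exactly when $c\geq\|R|E\|$. Similarly, $\phi(Q)\geq0$ on $F\oplus\hil_2$ exactly when $c\geq\|\phi(R)|F\|$. Since $E$ and $F$ are matched, the two norms agree. Let $c$ be their common value.

The compression of $Q$ to $E\oplus\hil_1$ is now positive, and the formula shows that its kernel is $E_R$. This kernel is non-zero because a compact operator attains its norm. If $c>0$, the compression is a compact perturbation of an invertible operator, so it has closed range and finite dimensional kernel. If $c=0$, it is the projection $0\oplus I$, which also has closed range.

Let $L\in M_{n+1+k}(\Sy_1)$ be self-adjoint. Apply Lemma \ref{l-finsler} to the compressions of $L$ and $Q\oplus0$ to $E\oplus\hil_1^{1+k}$. We find that $L\geq0$ on $E_R\oplus\hil_1^k$ if and only if for every $\e>0$ there is $t>0$ with
$$
L+\e I+t(Q\oplus0)\geq0\quad\text{on }E\oplus\hil_1^{1+k}.
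$$
The same reasoning applies to $\phi(L)$, $\phi(Q)$ and $F$. The two resulting conditions are equivalent because $E$ and $F$ are matched.
\end{proof}

We can now construct the unitary. For irreducible $\A_1$ and $\A_2$, the next statement is a known consequence of Arveson's work \cite{Arv1,Arv2}. The device of choosing a minimal finite dimensional subspace, so that all of its vectors are norming, is taken from Davidson \cite{Dav}, who applies it to a Stinespring dilation.

\begin{theorem}\label{t-unitary}
Suppose that there is a non-zero $K\in\A_1$ such that $K$ and $\phi(K)$ are compact. Then there are non-zero reducing subspaces $N_i$ for $\A_i$ and a unitary $U:N_1\to N_2$ such that $UAx=\phi(A)Ux$ for all $A\in\Sy_1$ and $x\in N_1$.
\end{theorem}

\begin{proof}
Lemma \ref{l-graph}, applied to $\hil_1,\hil_2$ and $R=K$, provides a matched pair of finite dimensional spaces. Call such a pair $(E,F)$ \emph{minimal} if $\dim E+\dim F$ is as small as possible, all values of $n$ being allowed.

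Let $(E,F)$ be minimal, let $\xi\in E$ and $\eta\in F$ have equal norms, and let $R$ be any row of length $n$ over $\Sy_1$. By Lemma \ref{l-graph}, the pair $(E_R,F_R)$ is matched. Clearly $\dim E_R\leq\dim E$ and $\dim F_R\leq\dim F$, and minimality forces equality. Thus all vectors of $E$ and $F$ are norming, which gives
\begin{equation}\label{e-norms}
\|R\xi\|=c\|\xi\|=c\|\eta\|=\|\phi(R)\eta\|.
\end{equation}
The longer vectors $(\xi,R\xi)$ and $(\eta,\phi(R)\eta)$ again have equal norms, and they lie in the minimal pair $(E_R,F_R)$. We may therefore keep appending coordinates in this way, and \eqref{e-norms} holds at every step.

Fix a minimal pair and unit vectors $\xi=(\xi_j)\in E$ and $\eta=(\eta_j)\in F$. Let $G\subset\hil_1\oplus\hil_2$ be the smallest linear manifold which contains the pairs $(\xi_j,\eta_j)$ and is invariant under $A\oplus\phi(A)$ for all $A\in\Sy_1$. Any element of $G$ is reached from these pairs in finitely many steps, each of which adds two earlier pairs or applies some $A\oplus\phi(A)$ to one. Both operations amount to appending a coordinate by means of a row over $\Sy_1$. Hence \eqref{e-norms} yields
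$$
\|x\|=\|y\|\qquad\text{for all }(x,y)\in G.
$$
The closure of $G$ is therefore the graph of a unitary $U$ between non-zero closed subspaces $N_1\subset\hil_1$ and $N_2\subset\hil_2$. The invariance of $G$ says that $N_i$ is invariant under the self-adjoint set $\Sy_i$, and that $UAx=\phi(A)Ux$.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-compact}, there is an injective compact operator $K_1\in\{T_1\}'$. Choose injective operators $X,Y$ with $XT_1=T_2X$ and $T_1Y=YT_2$. Then $K_2=XK_1Y$ is an injective compact operator in $\{T_2\}'$. The operator
$$
K=K_1\phi^{-1}(K_2)
$$
is non-zero and compact, and $\phi(K)=\phi(K_1)K_2$ is compact too. Apply Theorem \ref{t-unitary} with $\A_i=\{T_i\}'$. Irreducibility gives $N_i=\hil_i$, and so $UT_1U^*=\phi(T_1)=T_2$.
\end{proof}

\section{Unitary equivalence and arbitrary operators of class $C_0$}

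For Theorem \ref{t-general} we use one further result, the existence of Jordan models \cite[Chapter III]{Ber}: every operator $T$ of class $C_0$ is quasisimilar to a direct sum $J=\bigoplus_\alpha S(\theta_\alpha)$. Here each $\theta_\alpha$ is a non-constant inner function, and $S(\theta)$ is the compression of the unilateral shift to $H^2\ominus\theta H^2$. This gives the following form of Sz.-Nagy's theorem \cite{Nagy}.

\begin{lemma}\label{l-kernel}
If $T$ is of class $C_0$, then the compact operators in $\{T\}'$ have trivial common kernel.
\end{lemma}

\begin{proof}
Since $I-S(\theta_\alpha)^*S(\theta_\alpha)$ has rank one, Lemma \ref{l-compact} gives an injective compact operator $C_\alpha$ commuting with $S(\theta_\alpha)$. Extend it by zero on the other summands of $J$. Choose injective $X,Y$ with $XT=JX$ and $TY=YJ$. The operators $YC_\alpha X$ are compact and commute with $T$. If they all annihilate $h$, then every component of $Xh$ vanishes, so $h=0$.
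\end{proof}

It remains to exhaust the two spaces by repeated use of Theorem \ref{t-unitary}.

\begin{proof}[Proof of Theorem \ref{t-general}]
Use the notation of Section 3 with $\A_i=\{T_i\}'$. Order by extension the partial isometries $U:\hil_1\to\hil_2$ which satisfy $UA=\phi(A)U$ for all $A\in\Sy_1$. The zero operator is one of them and chains converge strongly, so Zorn's lemma provides a maximal $U$. Put $P_1=I-U^*U$ and $P_2=I-UU^*$. The projection $P_i$ commutes with $\Sy_i$, and in particular with $T_i$. It is thus a central element of $\A_i$.

From $\phi(P_1)U=UP_1=0$ we get $\phi(P_1)P_2=\phi(P_1)$. From $U\phi^{-1}(P_2)=P_2U=0$ we get $P_1\phi^{-1}(P_2)=\phi^{-1}(P_2)$, that is, $\phi(P_1)P_2=P_2$. Hence $\phi(P_1)=P_2$.

Suppose that these projections are non-zero. Then $\phi$ restricts to a unital complete isometry of $\A_1P_1\subset B(P_1\hil_1)$ onto $\A_2P_2\subset B(P_2\hil_2)$. By Lemma \ref{l-kernel}, we can choose a compact $K_2\in\A_2$ with $K_2P_2\neq0$, and then a compact $K_1\in\A_1$ with
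$$
K=K_1\phi^{-1}(K_2)P_1\neq0.
$$
Both $K$ and $\phi(K)$ are compact. Theorem \ref{t-unitary} now gives an intertwining unitary between non-zero reducing subspaces of $P_1\hil_1$ and $P_2\hil_2$. Adding it to $U$ contradicts maximality. Therefore $P_1=0$ and $P_2=0$, so $U$ is unitary.
\end{proof}

\end{document}
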